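\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[left=2.6cm,top=3cm,right=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Ledrappier-Young formula for self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\'ar\'any and K\"aenm\"aki that self-affine measures are exact dimensional and satisfy the Ledrappier-Young formula. The proof makes no assumption on overlaps or on the Lyapunov spectrum. It applies to every ergodic measure, so it also gives Feng's extension of the theorem for invertible contractions. We compute the mass of a small cube from the chain rule for information, Markov's inequality, and the classical ergodic theorems, without any differentiation of measures.
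\end{abstract}

\maketitle

\section{Introduction}

Consider an iterated function system (IFS) $\Phi=\{f_s(x)=A_sx+t_s\}_{s=1}^N$ on $\R^d$, where the matrices $A_s$ are invertible and $\|A_s\|<1$. Write $\Sigma=\{1,\dots,N\}^{\N}$, where $\N=\{0,1,\dots\}$, and let $\sigma$ be the left shift. The coding map
\[
\pi(i_0i_1\cdots)=\lim_{k\to\infty}f_{i_0}\circ\cdots\circ f_{i_k}(0)
\]
sends $\Sigma$ onto a compact set, the self-affine set of $\Phi$. We study the measures $\mu=\pi_*\nu$, where $\nu$ is a $\sigma$-invariant ergodic probability measure on $\Sigma$. If $\nu$ is a Bernoulli measure, then $\mu$ is called \emph{self-affine}. More generally, $\nu$ is \emph{quasi-Bernoulli} if for some $C\geq1$ the cylinders of all finite words $u,w$ satisfy
\[
C^{-1}\nu([u])\nu([w])\leq\nu([uw])\leq C\nu([u])\nu([w]).
\]
As in \cite{BK}, we take quasi-Bernoulli measures to be invariant and ergodic, which can be arranged by passing to an equivalent measure.

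A probability measure $\eta$ on $\R^d$ is \emph{exact dimensional}, with dimension $\dim\eta=D$, if
\[
\lim_{r\to0+}\frac{\log\eta(B(x,r))}{\log r}=D\qquad\text{for $\eta$-almost every $x$.}
\]

Ledrappier and Young \cite{LY} expressed the dimension of an invariant measure of a diffeomorphism along unstable manifolds through entropies and Lyapunov exponents. For self-affine carpets and sponges, formulas of this kind go back to McMullen \cite{Mc} and Kenyon and Peres \cite{KP}. Feng and Hu \cite{FH} proved exact dimensionality for conformal and for diagonal systems with arbitrary overlaps, and B\'ar\'any \cite{Ba} treated planar systems with domination and strong separation. B\'ar\'any and K\"aenm\"aki \cite{BK} then proved it, together with the Ledrappier-Young formula, for every self-affine measure with simple Lyapunov spectrum, and consequently for every planar one. They also treated quasi-Bernoulli measures under a domination condition. Feng \cite{Fe} extended these results to all ergodic measures, allowing singular matrices and contraction on average. The formula is a basic tool in current work on self-affine sets; see for instance \cite{LPZ}. Analogues for other stationary measures are proved in \cite{Ra,LL,BRH,Mu}.

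All proofs of the theorem of \cite{BK} known to us follow the scheme of \cite{LY}. One first estimates the transverse dimensions of conditional measures, using differentiation of measures, a maximal inequality, and Maker's ergodic theorem \cite{M}. One then adds these dimensions by induction along the Oseledets flag, using a slicing lemma in one direction and a counting argument at density points in the other. Small angles between Oseledets spaces need additional care: \cite{BK} estimates them along orbits, and \cite{Fe} passes to an induced system. In \cite{BK} the IFS is also lifted to $\R^{d+1}$ to remove the overlaps.

The proof given here has none of these steps. Suppose that we know a typical point up to an error $e^{-n}$ and try to guess the symbols of its code one at a time. After learning $k$ symbols we can undo the first $k$ maps. This multiplies the error by about $e^{k\lambda_i}$ in the Oseledets direction with exponent $\lambda_i$. So for $n/\lambda_{i+1}<k<n/\lambda_i$ we know the new point accurately modulo the $i$th space $V_i$ of the Oseledets flag. Each symbol in this block should therefore cost a conditional entropy $H_i$ rather than the full entropy, and the total saving should be $n\dim\mu$.

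We prove this by squeezing the cost of the whole block between two Birkhoff sums. It is at least the cost for an observer who knows the point modulo $V_i$ exactly. It is at most the cost paid by one fixed continuous prediction rule. Both comparisons hold almost surely, by the same elementary inequality, Lemma~\ref{lem:key}.

The dimension formulas below are due to B\'ar\'any and K\"aenm\"aki and to Feng; our contribution is the proof. We do not treat the singular and average contracting systems of \cite{Fe}. Several ingredients are borrowed. Lemma~\ref{lem:key} is standard in information theory, where it is often attributed to Barron \cite{Bar}, and our way of using it is modelled on the sandwich proof of the Shannon-McMillan-Breiman theorem by Algoet and Cover \cite{AC}. The $\sigma$-algebras $\F_i$ and the entropies $H_i$ are those of \cite{Fe}, which descend from \cite{LY,FH,BK}. The times $n/\lambda_i$ are familiar from the approximate squares and cubes of \cite{Mc,KP}. Proposition~\ref{prop:lower} plays the role of the counting argument of \cite{LY}.

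\subsection*{Structure of the paper}
Section~\ref{sec:results} contains the main theorem and, as corollaries, the theorems of \cite{BK}. Section~\ref{sec:info} proves the inequality on which everything rests and draws three consequences from it. Section~\ref{sec:system} records what we need about the dynamics. The main theorem is proved in Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:cor}. The proofs use only basic probability and the theorems of Birkhoff, Kingman, Oseledets, and Shannon-McMillan-Breiman. The last of these is not needed for the corollaries.

\section{Main results}\label{sec:results}

\subsection{Ledrappier-Young formula for ergodic measures}
Let $\PP$ be the invariant ergodic extension of $\nu$ to $\{1,\dots,N\}^{\Z}$. A two-sided sequence $\omega$ has a future $\omega^+=(\omega_0,\omega_1,\dots)$ and a past $\omega^-=(\omega_{-1},\omega_{-2},\dots)$, both elements of $\Sigma$. The random point $X=\pi(\omega^+)$ has distribution $\mu$. We put
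\[
f^{(k)}=f_{\omega_0}\circ\cdots\circ f_{\omega_{k-1}},\qquad A^{(k)}=A_{\omega_0}\cdots A_{\omega_{k-1}},\qquad B^{(k)}=A_{\omega_{-k}}\cdots A_{\omega_{-1}},
\]
and write $\alpha_1\geq\cdots\geq\alpha_d$ for singular values. The following is the multiplicative ergodic theorem \cite[Theorems 3.4.1 and 3.4.11]{A} for the cocycle $\omega\mapsto A_{\omega_0}^{-1}$.

\begin{theorem}[Oseledets]\label{thm:os}
There are numbers $0<\lambda_1<\cdots<\lambda_p$ and a measurable splitting $\R^d=E_1(\omega)\oplus\cdots\oplus E_p(\omega)$ into non-zero subspaces of constant dimensions such that, almost surely, $A_{\omega_0}^{-1}E_i(\omega)=E_i(\sigma\omega)$ and
\[
\lim_{k\to\infty}\frac1k\log|(A^{(k)})^{-1}v|=\lambda_i,\qquad\lim_{k\to\infty}\frac1k\log|B^{(k)}v|=-\lambda_i
\]
for all $v\in E_i(\omega)\setminus\{0\}$. If $\chi^1_\nu\leq\cdots\leq\chi^d_\nu$ is the list in which each $\lambda_i$ is repeated $\dim E_i$ times, then $\frac1k\log\alpha_m(A^{(k)})$ and $\frac1k\log\alpha_m(B^{(k)})$ converge to $-\chi^m_\nu$ almost surely.
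\end{theorem}

For $0\leq j\leq p$ let $V_j=E_{j+1}\oplus\cdots\oplus E_p$, so that $V_0=\R^d$ and $V_p=\{0\}$. For $j\geq1$ we have
\begin{equation}\label{eq:V}
V_j=\Bigl\{v\in\R^d:\limsup_{k\to\infty}\frac1k\log|B^{(k)}v|<-\lambda_j\Bigr\}.
\end{equation}
Thus $V_j$ depends only on the past, and we fix a version which is a Borel function of $\omega^-$ defined on all of $\Sigma$. Let $P_j=\proj_{V_j^\perp}$ be the orthogonal projection onto $V_j^\perp$, let $Y_j=P_jX$, and let $\F_j$ be the $\sigma$-algebra generated by $\omega^-$ and $Y_j$. Then $Y_0=0$, $Y_p=X$, and $\F_0\subset\cdots\subset\F_p$. Using conditional entropy, define
\[
H_j=H(\omega_0\mid\F_j)\qquad\text{and}\qquad D_j=\sum_{i=1}^j\frac{H_{i-1}-H_i}{\lambda_i}.
\]
In particular, $H_0=H(\omega_0\mid\omega^-)$ is the entropy $h_\nu$ of $\nu$, and $D_0=0$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\Phi$ be an IFS of invertible affine contractions of $\R^d$, let $\nu$ be a $\sigma$-invariant ergodic probability measure on $\Sigma$, and let $\mu=\pi_*\nu$.
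\begin{enumerate}
\item For $0\leq l<j\leq p$, the conditional distribution of $Y_j$ given $\F_l$ is almost surely exact dimensional with dimension $D_j-D_l$.
\item The measure $\mu$ is exact dimensional and
\begin{equation}\label{eq:LY}
\dim\mu=D_p=\frac{h_\nu-H_p}{\lambda_p}+\sum_{j=1}^{p-1}\frac{\lambda_{j+1}-\lambda_j}{\lambda_p}\,D_j.
\end{equation}
\item If $\nu$ is quasi-Bernoulli and $1\leq j\leq p$, then $(P_j)_*\mu$ is almost surely exact dimensional with dimension $D_j$.
\end{enumerate}
\end{theorem}

\subsection{Corollaries to the main theorem}
Suppose first that $\nu$ is Bernoulli. Consider flags $\theta=(\theta_1\supset\cdots\supset\theta_{p-1})$ of subspaces with $\dim\theta_j=\dim V_j$. A probability measure $\mu_F$ on these flags is a \emph{Furstenberg measure} if $\nu\times\mu_F$ is invariant under $(\omega^+,\theta)\mapsto(\sigma\omega^+,A_{\omega_0}^{-1}\theta)$ and
\begin{equation}\label{eq:furst}
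\lim_{k\to\infty}\frac1k\log\min_{v\in\theta_j,\ |v|=1}|(A^{(k)})^{-1}v|=\lambda_{j+1}
\end{equation}
for all $j$, $\nu\times\mu_F$-almost everywhere. This covers the measures of \cite[Theorem 2.2]{BK}. We will see that there is exactly one Furstenberg measure.

\begin{cor}\label{cor:bern}
For every Bernoulli measure $\nu$, the self-affine measure $\mu=\pi_*\nu$ is exact dimensional. For $\mu_F$-almost every $\theta$, the measures $(\proj_{\theta_j^\perp})_*\mu$ are exact dimensional and
\[
\dim\mu=\frac{h_\nu-H}{\lambda_p}+\sum_{j=1}^{p-1}\frac{\lambda_{j+1}-\lambda_j}{\lambda_p}\dim(\proj_{\theta_j^\perp})_*\mu.
\]
Here $H=-\int\log\nu_{\ii}^{\pi^{-1}}([i_0])\,\mathrm{d}\nu(\ii)$, where $\nu_{\ii}^{\pi^{-1}}$ are the conditional measures of $\nu$ on the fibres of $\pi$.
\end{cor}

If the spectrum is simple, then $p=d$ and $\lambda_j=\chi^j_\nu$, and Corollary~\ref{cor:bern} is the main theorem of B\'ar\'any and K\"aenm\"aki \cite[Theorem 2.3]{BK}. The case $d=2$, with any spectrum, is \cite[Theorem 2.4]{BK}.

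The matrices satisfy the \emph{totally dominated splitting} condition (TDS) if, for each $1\leq m<d$, the ratio $\alpha_{m+1}/\alpha_m$ of their products either decays exponentially in the length of the product, uniformly, or is bounded away from zero. Let $\D$ be the set of indices of the first kind. By Bochi and Gourmelon \cite{BG}, there is then a constant $C$ such that for each $m\in\D$ and $\ii\in\Sigma$ there is a $(d-m)$-dimensional subspace $F^m_{\ii}$ with
\begin{equation}\label{eq:BG}
\|A_{i_k}\cdots A_{i_0}|F^m_{\ii}\|\leq C\alpha_{m+1}(A_{i_k}\cdots A_{i_0})\qquad\text{for all }k.
\end{equation}
We need this fact only to state the next result.

\begin{cor}\label{cor:tds}
If the TDS holds and $\nu$ is quasi-Bernoulli, then $\mu=\pi_*\nu$ is exact dimensional. Almost surely, the measures $(\proj_{(F^m_{\omega^-})^\perp})_*\mu$, $m\in\D$, are exact dimensional and
\[
\dim\mu=\frac{h_\nu-H_p}{\chi^d_\nu}+\sum_{m\in\D}\frac{\chi^{m+1}_\nu-\chi^m_\nu}{\chi^d_\nu}\dim(\proj_{(F^m_{\omega^-})^\perp})_*\mu.
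\]
\end{cor}

\begin{remark}
Corollary~\ref{cor:tds} is \cite[Theorem 2.6]{BK} with two adjustments, neither of which changes anything for Bernoulli measures. First, the word indexing $F^m$ is the half of the two-sided sequence that does not code the point. This is the convention of the proof in \cite[Sections 6--7]{BK}, although the statement there calls the word $\nu$-typical. Second, the constant is $H_p=H(\omega_0\mid\omega^-,X)$, as in \cite{Fe}, whereas \cite{BK} has $H=H(\omega_0\mid X)$. This correction is necessary. Take $f_1(x)=x/2$ and $f_2(x)=x/3$, and let $\nu$ be the stationary Markov measure which repeats the previous symbol with probability $2/3$. Then $\D=\emptyset$ and $\mu$ is a point mass, but $H=\log2>h_\nu$, so the formula with $H$ would give a negative dimension.
\end{remark}

\section{Conditional information}\label{sec:info}

Let $\xi$ be a discrete random variable, that is, one with countably many values, and let $\G$ be a $\sigma$-algebra. The \emph{conditional information} $I(\xi\mid\G)$ is the random variable equal to $-\log\PP(\xi=z\mid\G)$ on the event $\{\xi=z\}$. It is non-negative and almost surely finite, and its expectation is $H(\xi\mid\G)$. We write $I(\xi)$ if $\G$ is trivial, and $I(\xi\mid\G,\zeta)$ when conditioning on both $\G$ and $\zeta$. For discrete $\xi$ and $\zeta$ we have the chain rule $I((\xi,\zeta)\mid\G)=I(\xi\mid\G)+I(\zeta\mid\G,\xi)$. Using it in both orders gives
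\begin{equation}\label{eq:sym}
I(\xi\mid\G)-I(\xi\mid\G,\zeta)=I(\zeta\mid\G)-I(\zeta\mid\G,\xi).
\end{equation}

From now on, relations between random variables hold almost surely, and $o(n)$ denotes a random sequence which, divided by $n$, tends to zero almost surely. For $y\in\R^d$, the integer part $\lfloor y\rfloor\in\Z^d$ is taken in each coordinate.

The next lemma says that no way of guessing $\xi_n$ does exponentially better than the true conditional distribution; compare \cite[Lemma 1]{AC}.

\begin{lemma}\label{lem:key}
For each $n$, let $\xi_n$ take values in a countable set $S_n$, let $\G_n$ be a $\sigma$-algebra, and let $Q_n(z)\geq0$, $z\in S_n$, be $\G_n$-measurable random variables. If $\sum_zQ_n(z)\leq C$ for a constant $C$ independent of $n$, then
\[
I(\xi_n\mid\G_n)\leq-\log Q_n(\xi_n)+o(n).
\]
\end{lemma}

\begin{proof}
Let $R_n=Q_n(\xi_n)e^{I(\xi_n\mid\G_n)}$. Then $\EE(R_n\mid\G_n)$ is the sum of $Q_n(z)$ over those $z$ for which $\PP(\xi_n=z\mid\G_n)>0$, so $\EE R_n\leq C$. By Markov's inequality, $\PP(R_n>n^2)\leq Cn^{-2}$. By the Borel-Cantelli lemma, $\log R_n\leq2\log n$ for all large $n$.
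\end{proof}

We now make three choices of $Q_n$.

\begin{lemma}\label{lem:three}
Let $Y$ be a random vector in $\R^d$ and let $Z_n=\lfloor e^nY\rfloor$.
\begin{enumerate}
\item If $\xi_n$ are discrete and $\G_n'\subset\G_n$, then $I(\xi_n\mid\G_n)\leq I(\xi_n\mid\G_n')+o(n)$.
\item If there are $\G_n$-measurable vectors $U_n$ with $|Y-U_n|\leq e^{-n+o(n)}$, then $I(Z_n\mid\G_n)=o(n)$.
\item If $I(Z_n\mid\G)=Dn+o(n)$ for a constant $D$, then the conditional distribution of $Y$ given $\G$ is almost surely exact dimensional with dimension $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:key} with $Q_n(z)=\PP(\xi_n=z\mid\G_n')$. For (2), apply it with $Q_n(z)=(1+|z-\lfloor e^nU_n\rfloor|)^{-d-1}$, $z\in\Z^d$.

For (3), let $\eta$ be the conditional distribution, $r_n=\sqrt d\,e^{-n}$, and $K_n(z)=e^{-n}(z+[0,1)^d)$. Then $I(Z_n\mid\G)=-\log\eta(K_n(Z_n))$. Let $Q_n(z)$ be the sum of $\eta(K_n(z'))$ over all $z'\in\Z^d$ with $|z'-z|\leq2\sqrt d$. The sum $\sum_zQ_n(z)$ depends only on $d$, and
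\[
\eta(K_n(Z_n))\leq\eta(B(Y,r_n))\leq Q_n(Z_n).
\]
Lemma~\ref{lem:key} therefore gives $-\log\eta(B(Y,r_n))=Dn+o(n)$. Since $r_{n+1}/r_n$ is constant, $\eta$ has local dimension $D$ at $Y$ almost surely. Conditioning on $\G$, we see that almost surely $\eta$ has local dimension $D$ at $\eta$-almost every point.
\end{proof}

\section{Shifted system and its $\sigma$-algebras}\label{sec:system}

We write $X^k$, $V_i^k$, $P_i^k$, and $Y_i^k$ for the compositions of $X$, $V_i$, $P_i$, and $Y_i$ with $\sigma^k$. Thus
\begin{equation}\label{eq:equiv}
X=f^{(k)}(X^k)\qquad\text{and}\qquad V_i=A^{(k)}V_i^k.
\end{equation}
So $f^{(k)}$ maps $X^k+V_i^k$ bijectively onto $X+V_i$, and in particular
\begin{equation}\label{eq:undo}
P_i^k\bigl((f^{(k)})^{-1}(y)\bigr)=Y_i^k\qquad\text{for every }y\in X+V_i.
\end{equation}

\begin{lemma}\label{lem:norms}
As $k\to\infty$,
\begin{align}
\|P_i^k(A^{(k)})^{-1}\|&\leq e^{k\lambda_i+o(k)}&&\text{for }1\leq i\leq p,\label{eq:quot}\\
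\|A^{(k)}|V_i^k\|&=e^{-k\lambda_{i+1}+o(k)}&&\text{for }0\leq i<p.\label{eq:sub}
\end{align}
\end{lemma}

\begin{proof}
Fix a typical $\omega$ and a basis of $\R^d$ consisting of vectors from the spaces $E_m(\omega)$. The operator in \eqref{eq:quot} annihilates the basis vectors in $V_i$. By Theorem~\ref{thm:os}, it maps the others to vectors of length at most $e^{k\lambda_i+o(k)}$. This proves \eqref{eq:quot}.

The same basis shows that $g_k=\log\|B^{(k)}|V_i\|$ satisfies $g_k/k\to-\lambda_{i+1}$. As $g_k/k$ is uniformly bounded, also $\EE g_k/k\to-\lambda_{i+1}$. The functions $G_k=g_k\circ\sigma^k=\log\|A^{(k)}|V_i^k\|$ satisfy $G_{k+m}\leq G_k+G_m\circ\sigma^k$ by \eqref{eq:equiv}. By Kingman's subadditive ergodic theorem \cite{Ki}, $G_k/k$ converges almost surely to $\lim_k\EE G_k/k=-\lambda_{i+1}$.
\end{proof}

Write $\omega_{[a,b)}=(\omega_a,\dots,\omega_{b-1})$, and let $\F_i^k$ be the $\sigma$-algebra generated by $\F_i$ and $\omega_{[0,k)}$.

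\begin{lemma}\label{lem:birk}
Up to null sets, $\F_i^k=\sigma^{-k}\F_i$. If $0\leq a\leq b=O(n)$ are integers depending only on $n$, then
\[
I(\omega_{[a,b)}\mid\F_i^a)=(b-a)H_i+o(n).
\]
\end{lemma}

\begin{proof}
The $\sigma$-algebra $\F_i^k$ is generated by $(\omega_m)_{m<k}$ and $Y_i$, while $\sigma^{-k}\F_i$ is generated by $(\omega_m)_{m<k}$ and $Y_i^k$. These symbols determine $f^{(k)}$, $P_i$, and $P_i^k$. Given them, $Y_i$ and $Y_i^k$ determine each other, because $Y_i^k=P_i^k((f^{(k)})^{-1}(Y_i))$ and $Y_i=P_i(f^{(k)}(Y_i^k))$. This proves the first claim. By the chain rule and the invariance of $\PP$,
\[
I(\omega_{[a,b)}\mid\F_i^a)=\sum_{k=a}^{b-1}I(\omega_k\mid\F_i^k)=\sum_{k=a}^{b-1}I(\omega_0\mid\F_i)\circ\sigma^k.
\]
The function $I(\omega_0\mid\F_i)$ has integral $H_i\leq\log N$, so Birkhoff's theorem gives the second claim.
\end{proof}

The last lemma provides an almost optimal rule for predicting $\omega_0$ from $(\omega^-,Y_i)$ which tolerates small errors in $Y_i$.

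\begin{lemma}\label{lem:predict}
For every $i$ and $\eps>0$ there are positive functions $q_1,\dots,q_N$ on $\Sigma\times\R^d$ with sum $1$ such that each $\log q_s$ is bounded and uniformly continuous, and
\[
-\EE\log q_{\omega_0}(\omega^-,Y_i)\leq H_i+\eps.
\]
\end{lemma}

\begin{proof}
Write $\PP(\omega_0=s\mid\F_i)=u_s(\omega^-,Y_i)$ with $u_s$ Borel. Choose compactly supported continuous functions $u_{s,m}\colon\Sigma\times\R^d\to[0,1]$ which converge to $u_s$ as $m\to\infty$, almost everywhere for the distribution of $(\omega^-,Y_i)$. Put
\[
q_s=\frac{u_{s,m}+\eps/N}{u_{1,m}+\cdots+u_{N,m}+\eps}.
\]
Each $\log q_s$ is continuous, constant outside a compact set, and bounded independently of $m$. By bounded convergence, as $m\to\infty$ the quantity $-\EE\log q_{\omega_0}(\omega^-,Y_i)$ tends to
\[
-\EE\log\frac{u_{\omega_0}(\omega^-,Y_i)+\eps/N}{1+\eps}\leq H_i+\log(1+\eps)<H_i+\eps.
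\]
So any large $m$ will do.
\end{proof}

\section{Proof of Ledrappier-Young formula for ergodic measures}\label{sec:proof}

Fix $0\leq l<j\leq p$ and let $Z_n=\lfloor e^nY_j\rfloor$. Define times $k_1\geq\cdots\geq k_{j+1}$, depending on $n$, by
\[
k_i=\lfloor n/\lambda_i\rfloor\quad\text{for }1\leq i\leq j,\qquad k_{j+1}=0.
\]
They cut the code into the blocks $W_i=\omega_{[k_{i+1},k_i)}$. We first show that $\F_i^{k_{i+1}}$ nearly determines $Z_n$. We then bound the information in a block from below and from above.

\begin{lemma}\label{lem:known}
For $0\leq i\leq j$ we have $I(Z_n\mid\F_i^{k_{i+1}})=o(n)$.
\end{lemma}

\begin{proof}
If $i=j$, then $Z_n$ is measurable with respect to the conditioning $\sigma$-algebra. Let $i<j$ and $k=k_{i+1}$. The vector $U_n=P_j(f^{(k)}(Y_i^k))$ is $\F_i^k$-measurable by Lemma~\ref{lem:birk}, and
\[
Y_j-U_n=P_jA^{(k)}(X^k-Y_i^k).
\]
Here $X^k-Y_i^k$ lies in $V_i^k$ and has length at most $\max_\Sigma|\pi|$. Hence $|Y_j-U_n|\leq e^{-n+o(n)}$ by \eqref{eq:sub}, and Lemma~\ref{lem:three}(2) applies.
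\end{proof}

\begin{prop}\label{prop:lower}
For $l<i\leq j$ we have $I(W_i\mid\F_l^{k_{i+1}},Z_n)\geq(k_i-k_{i+1})H_i+o(n)$.
\end{prop}

\begin{proof}
Write $a=k_{i+1}$. Since $\F_l^a\subset\F_i^a$, Lemma~\ref{lem:three}(1) and then \eqref{eq:sym} give
\[
I(W_i\mid\F_l^a,Z_n)\geq I(W_i\mid\F_i^a,Z_n)+o(n)\geq I(W_i\mid\F_i^a)-I(Z_n\mid\F_i^a)+o(n).
\]
The two terms on the right are evaluated in Lemmas~\ref{lem:birk} and~\ref{lem:known}.
\end{proof}

\begin{prop}\label{prop:upper}
For $l<i\leq j$ we have $I(W_i\mid\F_l^{k_{i+1}},Z_n)\leq(k_i-k_{i+1})H_i+o(n)$.
\end{prop}

\begin{proof}
Write $a=k_{i+1}$ and $b=k_i$. Fix $\eps>0$ and take $q=(q_1,\dots,q_N)$ from Lemma~\ref{lem:predict}. For $0\leq k<b$ we estimate $Y_i^k$ by
\[
\widehat Y_n^k=P_i^k\bigl((f^{(k)})^{-1}(e^{-n}Z_n)\bigr).
\]
The probability vector $q((\sigma^k\omega)^-,\widehat Y_n^k)$ is a Borel function of $Z_n$ and $(\omega_m)_{m<k}$. For a word $w=(w_a,\dots,w_{b-1})$ and $a\leq k<b$, let $q^{k,w}$ be the value of this function when $\omega_a,\dots,\omega_{k-1}$ are replaced by $w_a,\dots,w_{k-1}$ and all other arguments, including $Z_n$, are left unchanged. Set
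\[
Q_n(w)=\prod_{k=a}^{b-1}q^{k,w}_{w_k}.
\]
This is a function of $Z_n$ and $(\omega_m)_{m<a}$. Summing over $w_{b-1}$, then over $w_{b-2}$, and so on, we find $\sum_wQ_n(w)=1$. So Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:guess}
I(W_i\mid\F_l^a,Z_n)\leq-\sum_{k=a}^{b-1}\log q_{\omega_k}\bigl((\sigma^k\omega)^-,\widehat Y_n^k\bigr)+o(n).
\end{equation}

We have $Y_j\in X+V_j\subset X+V_i$ and $|e^{-n}Z_n-Y_j|\leq\sqrt d\,e^{-n}$. Hence \eqref{eq:undo} gives
\[
|\widehat Y_n^k-Y_i^k|\leq\sqrt d\,e^{-n}\|P_i^k(A^{(k)})^{-1}\|.
\]
Let $0<\delta<1$. Since $b\lambda_i\leq n$, it follows from \eqref{eq:quot} that
\[
\max_{0\leq k\leq(1-\delta)b}|\widehat Y_n^k-Y_i^k|\leq e^{-\delta n+o(n)}\longrightarrow0.
\]
Now replace $\widehat Y_n^k$ by $Y_i^k$ in \eqref{eq:guess}. By uniform continuity, the terms with $k\leq(1-\delta)b$ change by $o(n)$ in total. There are at most $\delta b+1$ other terms, and each changes by at most $2\max_s\sup|\log q_s|$. As $\delta$ is arbitrary, the whole sum changes by $o(n)$. The new sum is a Birkhoff sum of the bounded function $-\log q_{\omega_0}(\omega^-,Y_i)$, and so
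\[
I(W_i\mid\F_l^a,Z_n)\leq(b-a)(H_i+\eps)+o(n).
\]
Letting $\eps\to0$ along a sequence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $l<i\leq j$. The $\sigma$-algebra $\F_l^{k_i}$ is generated by $\F_l^{k_{i+1}}$ and $W_i$. By \eqref{eq:sym}, Lemma~\ref{lem:birk}, and Propositions~\ref{prop:lower} and~\ref{prop:upper},
\begin{align*}
I(Z_n\mid\F_l^{k_{i+1}})-I(Z_n\mid\F_l^{k_i})&=I(W_i\mid\F_l^{k_{i+1}})-I(W_i\mid\F_l^{k_{i+1}},Z_n)\\
&=(k_i-k_{i+1})(H_l-H_i)+o(n).
\end{align*}
Sum over $i=l+1,\dots,j$. The left side telescopes to $I(Z_n\mid\F_l)-I(Z_n\mid\F_l^{k_{l+1}})$, and the subtracted term is $o(n)$ by Lemma~\ref{lem:known}. Summing by parts on the right, we get
\begin{equation}\label{eq:total}
I(Z_n\mid\F_l)=\sum_{i=l+1}^jk_i(H_{i-1}-H_i)+o(n)=(D_j-D_l)n+o(n).
\end{equation}
The claim follows from Lemma~\ref{lem:three}(3).

(2) Take $l=0$ and $j=p$, so that $Z_n=\lfloor e^nX\rfloor$. We must remove the conditioning on the past from \eqref{eq:total}. Let $W=\omega_{[0,k_1)}$. By \eqref{eq:sub} with $i=0$ we have $|X-f^{(k_1)}(0)|\leq e^{-n+o(n)}$, so $I(Z_n\mid W)=o(n)$ by Lemma~\ref{lem:three}(2). The Shannon-McMillan-Breiman theorem \cite[Theorem 1]{AC} says that $I(W)=k_1H_0+o(n)$. Thus $I(W)=I(W\mid\F_0)+o(n)$ by Lemma~\ref{lem:birk}. Using \eqref{eq:sym} and Lemma~\ref{lem:three}(1) twice each, we obtain
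\begin{align*}
I(Z_n)&=I(W)-I(W\mid Z_n)+o(n)\\
&\leq I(W\mid\F_0)-I(W\mid\F_0,Z_n)+o(n)\\
&\leq I(Z_n\mid\F_0)+o(n)\leq I(Z_n)+o(n).
\end{align*}
Hence $I(Z_n)=D_pn+o(n)$, and $\mu$ is exact dimensional with dimension $D_p$ by Lemma~\ref{lem:three}(3). The second expression in \eqref{eq:LY} comes from
\[
h_\nu-H_p=\sum_{i=1}^p\lambda_i(D_i-D_{i-1})=\lambda_pD_p-\sum_{i=1}^{p-1}(\lambda_{i+1}-\lambda_i)D_i.
\]

(3) By the quasi-Bernoulli property, the distribution of $(\omega^-,\omega^+)$ lies between $C^{-1}$ and $C$ times the product of its marginals. This holds on products of cylinders, and hence on all Borel sets. So the conditional distribution of $\omega^+$ given $\omega^-$ almost surely lies between $C^{-1}\nu$ and $C\nu$. Applying $P_j\circ\pi$, we see that the conditional distribution of $Y_j$ given $\F_0$ lies between $C^{-1}(P_j)_*\mu$ and $C(P_j)_*\mu$. Comparable measures have the same null sets and the same local dimensions, so the claim follows from (1) with $l=0$.
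\end{proof}

For quasi-Bernoulli measures, the exact dimensionality of $\mu$ is also the case $j=p$ of (3). The corollaries therefore do not depend on the removal of the past in (2).

\section{Proofs of the corollaries}\label{sec:cor}

It remains only to identify the subspaces and constants in the corollaries with those of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:bern}]
The past is independent of $(\omega_0,X)$, so $H_p=H(\omega_0\mid X)=H$. By Theorem~\ref{thm:main}(2) and (3), it suffices to show that the distribution of the flag $V=(V_1,\dots,V_{p-1})$ is the unique Furstenberg measure. It is a Furstenberg measure by \eqref{eq:equiv}, \eqref{eq:sub}, and the independence of $V$ and $\omega^+$.

Conversely, let $\mu_F$ be a Furstenberg measure, and let $\theta$ be a random flag with distribution $\mu_F$, independent of $\omega$. By \eqref{eq:furst} and \eqref{eq:quot}, all unit vectors $u\in(A^{(k)})^{-1}\theta_j$ satisfy
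\[
\operatorname{dist}(u,V_j^k)=|P_j^ku|\leq e^{k(\lambda_j-\lambda_{j+1})+o(k)},
\]
uniformly in $u$. The subspaces $(A^{(k)})^{-1}\theta_j$ and $V_j^k$ have equal dimensions, so the distance between the flags $(A^{(k)})^{-1}\theta$ and $V\circ\sigma^k$ tends to zero almost surely. For every $k$, the first flag has distribution $\mu_F$ and the second has the distribution of $V$. Testing against continuous functions on the compact space of flags shows that these distributions coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tds}]
Under the TDS, $m\in\D$ if and only if $\chi^m_\nu<\chi^{m+1}_\nu$. So $\D$ consists of the numbers $m=d-\dim V_j$ with $1\leq j<p$, and for such an $m$ we have $\chi^m_\nu=\lambda_j$ and $\chi^{m+1}_\nu=\lambda_{j+1}$. Applying \eqref{eq:BG} to $\ii=\omega^-$ gives
\[
\|B^{(k)}|F^m_{\omega^-}\|\leq C\alpha_{m+1}(B^{(k)})=e^{-k\lambda_{j+1}+o(k)}.
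\]
Hence $F^m_{\omega^-}\subset V_j$ by \eqref{eq:V}. The two spaces have the same dimension, so they are equal. The corollary now follows from Theorem~\ref{thm:main}(2) and (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P. H. Algoet and T. M. Cover: A sandwich proof of the Shannon-McMillan-Breiman theorem, {\em Ann. Probab.} {\bf 16} (1988), no. 2, 899--909.

\bibitem{A} L. Arnold: {\em Random Dynamical Systems}, Springer-Verlag, Berlin, 1998.

\bibitem{Ba} B. B\'ar\'any: On the Ledrappier-Young formula for self-affine measures, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 159} (2015), no. 3, 405--432.

\bibitem{BK} B. B\'ar\'any and A. K\"aenm\"aki: Ledrappier-Young formula and exact dimensionality of self-affine measures, {\em Adv. Math.} {\bf 318} (2017), 88--129. Statements are quoted from arXiv:1511.05792.

\bibitem{Bar} A. R. Barron: {\em Logically smooth density estimation}, PhD thesis, Stanford University, 1985.

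\bibitem{BG} J. Bochi and N. Gourmelon: Some characterizations of domination, {\em Math. Z.} {\bf 263} (2009), no. 1, 221--231.

\bibitem{BRH} A. Brown and F. Rodriguez Hertz: Entropy formula for Furstenberg entropy: invariance principle and exact dimensionality of contracting stationary measures, preprint, 2026, arXiv:2611.41798.

\bibitem{Fe} D.-J. Feng: Dimension of invariant measures for affine iterated function systems, {\em Duke Math. J.} {\bf 172} (2023), no. 4, 701--774.

\bibitem{FH} D.-J. Feng and H. Hu: Dimension theory of iterated function systems, {\em Comm. Pure Appl. Math.} {\bf 62} (2009), no. 11, 1435--1500.

\bibitem{KP} R. Kenyon and Y. Peres: Measures of full dimension on affine-invariant sets, {\em Ergodic Theory Dynam. Systems} {\bf 16} (1996), no. 2, 307--323.

\bibitem{Ki} J. F. C. Kingman: The ergodic theory of subadditive stochastic processes, {\em J. Roy. Statist. Soc. Ser. B} {\bf 30} (1968), 499--510.

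\bibitem{LL} F. Ledrappier and P. Lessa: Exact dimension of dynamical stationary measures, arXiv:2303.13341.

\bibitem{LY} F. Ledrappier and L.-S. Young: The metric entropy of diffeomorphisms. II. Relations between entropy, exponents and dimension, {\em Ann. of Math. (2)} {\bf 122} (1985), no. 3, 540--574.

\bibitem{LPZ} J. Li, W. Pan and Z. Zhang: Dimension of affine iterated function systems on $\R^d$, preprint, 2026, arXiv:2610.15485.

\bibitem{M} P. T. Maker: The ergodic theorem for a sequence of functions, {\em Duke Math. J.} {\bf 6} (1940), 27--30.

\bibitem{Mc} C. McMullen: The Hausdorff dimension of general Sierpi\'nski carpets, {\em Nagoya Math. J.} {\bf 96} (1984), 1--9.

\bibitem{Mu} S. Mukherjee: Exact dimensionality of stationary measures for random diffeomorphisms with all Lyapunov exponents equal and negative, preprint, 2026, arXiv:2609.10538.

\bibitem{Ra} A. Rapaport: Exact dimensionality and Ledrappier-Young formula for the Furstenberg measure, {\em Trans. Amer. Math. Soc.} {\bf 374} (2021), 5225--5268.

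\end{thebibliography}

\end{document}
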